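\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\no}{\noindent}

\begin{document}

\centerline{\bf TWO REINFORCEMENTS PER SYNAPSE:}
\centerline{\bf OPTIMAL LEARNING FROM UNSPECIFIC FEEDBACK}\par\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\no ABSTRACT: A perceptron with $N\to\infty$ synapses is told only its average
error over periods of $L$ patterns. We give a Hebbian replay rule whose
generalization error after $\alpha N$ patterns is at most
$0.555/(\alpha-2(L-1))$, for every $L$ and all $\alpha>2(L-1)$. Asymptotically
it reaches $0.442/\alpha$, the optimum for a pupil that is told every label.
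For long periods we determine the optimal learning curve over all adaptive
pupils. It vanishes at exactly two periods per synapse.

\section{Introduction}

A learner who is judged only on a whole series of actions has less information
than one who is corrected at each step. We ask how much experience this costs.

Stamatescu (1998) posed the problem for a perceptron which answers $L$ questions
and is then told what fraction of its answers was wrong. In simulations of a
``2-Hebb rule'' the generalization error fell like $Q^{-p}$ with the number $Q$ of
periods. At fixed learning parameters $p$ dropped from about $0.5$ for $L=5$ to
below $0.2$ for $L=15$. With tuned parameters, values up to $0.93$ suggested that
$p=1$ might be attainable. A coarse grained analysis by K\"uhn and Stamatescu
(1999) gave $p=\min\{1/2,\,a_2/(2La_1)\}$ for fixed association and reinforcement
amplitudes $a_1,a_2$, and showed that convergence can depend on the initial
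weights. Biehl et al.\ (2000) and K\"uhn and Stamatescu (2007) extended the study
to structured data and other settings. These works treat particular rules and do
not determine what is achievable.

For $Q=\beta N$ periods, that is $\alpha=\beta L$ patterns per synapse, we prove
the following in the limit $N\to\infty$:
\begin{itemize}
\item[1.] The exponent $p=1$ is attained for every $L$. The length of the period
enters our bound $0.555/(\alpha-2(L-1))$ only as a delay.
\item[2.] For large $\beta$ the error is at most $(c_0+o(1))/\alpha$ with
$c_0\approx0.442$, uniformly in $L$. This is the Bayes optimal asymptote under
full supervision (Opper and Haussler 1991; the underlying replica formula is
proved in Barbier et al.\ 2019). It is half the error of the optimized
supervised on-line rule of Kinouchi and Caticha (1992).
\item[3.] For $L\to\infty$ our rule is optimal at every $\beta$, among all pupils
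with any memory, computing power and strategy for answering. The optimal error
is given in closed form. It is positive for $\beta<2$ and zero for $\beta\ge2$.
\end{itemize}

The problem is related to learning from label proportions, for which sample bounds
without sharp constants are known (Brahmbhatt et al.\ 2023, Busa-Fekete et al.\
2025). With fixed $L$ and prescribed answers it is a sequence multi-index model.
For such models Troiani et al.\ (2025) give a general variational formula and a
message passing algorithm. That setting does not include a pupil whose answers,
and hence whose observations, depend on earlier feedback. Our rule is a form of
approximate message passing (Opper and Winther 1996, Rangan 2011), with an update
simple enough to be Hebbian and to be bounded explicitly in $L$. The proof of
optimality adapts the Hamilton--Jacobi method of Mourrat (2021) and uses
stochastic localization (Eldan 2020, El Alaoui and Montanari 2022).

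Section 2 contains the rule and its analysis, section 3 the bound for arbitrary
pupils.

\section{A replay rule for perceptrons under unspecific reinforcement}

The teacher has weights $T\sim\cN(0,I_N)$. The patterns $\xi^{(q,l)}\in\R^N$, with
$q\le Q=\lfloor\beta N\rfloor$ and $l\le L$, have independent components. These
are either unbiased Ising variables or standard Gaussians, and all results hold
in both cases. The pupil gives answers $s^{(q,l)}=\pm1$ and receives after each
period
\begin{equation}
e_q=\frac1{2L}\sum_{l=1}^L\big|\sign(T\cdot\xi^{(q,l)})-s^{(q,l)}\big| .
\end{equation}
The generalization error $e(Q)$ is the probability that the trained pupil
disagrees with the teacher on a fresh pattern. The limit $N\to\infty$ is always
taken first. We write $o_P(1)$ for terms that vanish in probability, $K$ for
constants independent of $N$, and $\varphi,\Phi$ for the standard normal density
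and distribution function. For an overlap $\rho\in[0,1]$ we use
\begin{equation}
\theta=\arccos\rho,\qquad \epsilon(\rho)=\frac1\pi\arccos\sqrt\rho,\qquad
B(\theta)=\theta\cos\theta\cot\frac\theta2 .
\end{equation}
The function $B$ decreases strictly from $B(0^+)=2$ to $B(\pi/2)=0$.

The learning parameters are fixed in advance. For $\rho<1$ and $h\in\R^L$ put
\[
m(x)=2\Phi\Big(\frac{x}{\sqrt{1-\rho}}\Big)-1,\quad
S(h)=\sum_l m'(h_l)^2,\quad V(h)=\sum_l\big(1-m(h_l)^2\big).
\]
Choose $\kappa>0$, start from $\rho_0=a_0=0$, and define
\begin{equation}
\begin{gathered}
d_k=\beta\,\E\frac{S}{\kappa+V},\qquad
\nu_k=\beta\,\E\frac{SV}{(\kappa+V)^2},\\
\rho_{k+1}=\frac{d_k^2}{d_k^2+\nu_k},\qquad a_{k+1}=\frac{\rho_{k+1}}{d_k},
\end{gathered}
\label{se}
\end{equation}
where $\rho=\rho_k$ and the $h_l$ are independent $\cN(0,\rho_k)$. The rule has
two stages:
\begin{itemize}
\item[I.] {\it Blind association.} The pupil answers at random. It stores the Hebb
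traces $x^{(q,l)}=s^{(q,l)}\xi^{(q,l)}/\sqrt N$ and the rewards $Y_q=L(1-2e_q)$.
\item[II.] {\it Reinforcement by replay.} Starting from the weights $C^0=0$ it
performs sweeps $k=0,1,\dots$, with $m$ and $V$ taken at $\rho=\rho_k$:
\begin{equation}
\begin{aligned}
h^k_{ql}&=C^k\cdot x^{(q,l)}-a_k\,g^{k-1}_{ql},\\
g^k_{ql}&=\frac{Y_q-\sum_j m(h^k_{qj})}{\kappa+V(h^k_q)}\;m'(h^k_{ql}),\\
C^{k+1}&=a_{k+1}\Big(d_kC^k+\sum_{q,l}g^k_{ql}\,x^{(q,l)}\Big).
\end{aligned}
\label{rule}
\end{equation}
After $k$ sweeps it classifies by $\sign(C^k\cdot\xi)$.
\end{itemize}
Three properties of the rule deserve mention.
\begin{itemize}
\item[a)] It uses only the pupil's own associations and the errors $e_q$. The
fraction in (\ref{rule}) compares the received with the expected reward and is
common to the whole period. The factor $m'$ favors steps at which the neuron's
potential is close to zero.
\item[b)] Unlike the 2-Hebb rule, it keeps past periods in memory. A sweep takes
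$O(QLN)$ operations, and the number of sweeps does not grow with $N$.
\item[c)] The answers need only be independent of the patterns and the teacher.
The choice $s\equiv1$ is learning from label proportions.
\end{itemize}

\begin{theorem}
After $k\ge1$ sweeps, $e(Q)\to\epsilon(\rho_k)$ in probability. The error
$e_L(\beta)=\inf_{k,\kappa}\epsilon(\rho_k)$ reached by the rule satisfies:
\begin{itemize}
\item[(i)] For all $L\ge1$ and $\beta>0$, $e_L(\beta)\le\epsilon(\cos\theta_L)$,
where $\theta_L\in(0,\pi/2)$ is the unique root of
\begin{equation}
\alpha=\cos\theta\,\cot\frac\theta2\,
\Big[(L-1)\theta+\arccos\frac{\cos\theta}{1+2\cos\theta}\Big].
\label{curve}
\end{equation}
\item[(ii)] For all $L\ge1$ and $\alpha>2(L-1)$,
\begin{equation}
e_L(\beta)\le\frac{c_1}{\alpha-2(L-1)},\qquad
c_1=\frac{\sqrt2}{\pi}\arccos\frac13<0.555 .
\label{delay}
\end{equation}
\item[(iii)] $\limsup_{\beta\to\infty}\,\sup_L\,\alpha\,e_L(\beta)\le c_0$, where
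\[
c_0=\frac{\sqrt{2/\pi}}{I_0}\approx0.442,\qquad
I_0=\int\frac{\varphi(u)^2}{\Phi(u)\Phi(-u)}\,du .
\]
\end{itemize}
\end{theorem}

We first prove convergence, for Gaussian and then for Ising patterns, and then
study the recursion (\ref{se}). Let $A$ be the $QL\times N$ matrix with rows
$x^{(q,l)}$, and put $z=AT$. The entries of $\sqrt N A$ are again independent
Gaussian or Ising variables, and $Y_q=\sum_l\sign z_{ql}$.

We shall use that the iteration is {\it stable}. The middle line of (\ref{rule})
defines a function $g_k(h,Y)$ which, for $|Y_q|\le L$, has bounded components with
bounded derivatives of all orders. Also $\|A\|\le K$ with probability tending to
one. By induction on $k$, vectors that satisfy (\ref{rule}) up to errors of norm
$\delta\sqrt N$ therefore lie within $K\delta\sqrt N$ of the true iterates after a
fixed number of sweeps.

\medskip\no{\it Averages over one period.} Let $z_l,v_l$, $l\le L$, be independent
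centered Gaussians with variances $1$ and $\rho_k(1-\rho_k)$. Put
$h=\rho_kz+v$, $Y=\sum_l\sign z_l$ and $g=g_k(h,Y)$. Given $h$, the $z_l$ are
independent $\cN(h_l,1-\rho_k)$. So $Y-\sum_jm(h_j)$ has conditional mean $0$ and
conditional variance $V$. By Gaussian integration by parts, its conditional
covariance with $z_l$ is $(1-\rho_k)m'(h_l)$. Hence
\begin{equation}
\beta\,\E\sum_l\frac{\partial g_l}{\partial h_l}=-d_k,\qquad
\beta\,\E|g|^2=\nu_k,\qquad \beta\,\E\,z\cdot g=(1-\rho_k)d_k .
\label{one}
\end{equation}
From (\ref{se}) we also have $a_{k+1}^2\nu_k=\rho_{k+1}(1-\rho_{k+1})>0$.

\medskip\no{\it Gaussian patterns.} We use Theorem 1 and Corollary 2 of Berthier et
al.\ (2020), for the transposed matrix and with linear maps on one side. Let
$\tilde A$ be an $M\times N$ matrix with independent $\cN(0,1/N)$ entries, where
$M/N\to\alpha$. Let $g^0\in\R^M$ be deterministic with $|g^0|^2/N\to\nu_0>0$. Let
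$f_k:\R^M\to\R^M$ be deterministic and Lipschitz uniformly in $N$. Assume that
$\E\,g^0\cdot f_k(Z)/N$ and $\E f_j(Z)\cdot f_k(Z')/N$ converge whenever the pairs
$(Z_i,Z_i')$ are i.i.d.\ centered Gaussian. Starting from $u^0=0$, and with
$a_k>0$ for $k\ge1$, iterate
\[
u^{k+1}=\tilde A^{\sf T}g^k+d_ka_ku^k,\qquad
v^k=a_k(\tilde Au^k-g^{k-1}),\qquad g^k=f_k(v^k).
\]
Suppose that $Z_k\sim\cN(0,a_k^2\nu_{k-1}I)$ satisfies
$\E\operatorname{div}f_k(Z_k)/N\to-d_k$ and $\E|f_k(Z_k)|^2/N\to\nu_k>0$. Then
every uniformly pseudo-Lipschitz function of $v^k$, respectively $u^{k+1}$,
differs by $o_P(1)$ from its mean under the law of $Z_k$, respectively
$\cN(0,\nu_kI)$.

Condition on $T$ and $z$. Then $A=zT^{\sf T}/|T|^2+\tilde A$, where $\tilde A$ is an
independent Gaussian matrix acting on $T^\perp$. (By stability, the difference
between $N-1$ and $N$ is immaterial.) Take $g^0=g_0(0,Y)$ and
$f_k(v)=g_k(\rho_kz+v,Y)$. The law of large numbers over the periods and
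(\ref{one}) give all the hypotheses. We obtain
\[
z\cdot g^k/N\to(1-\rho_k)d_k,\qquad |u^{k+1}|^2/N\to\nu_k .
\]
Now insert $\rho_kT+a_ku^k$ for $C^k$ and $\rho_kz+v^k$ for $h^k$ in (\ref{rule}).
The first two lines hold exactly, and so does the part of the third that is
orthogonal to $T$. The coefficient of $T$ on its right hand side is
\[
a_{k+1}\big(d_k\rho_k+z\cdot g^k/|T|^2\big)=\rho_{k+1}+o_P(1).
\]
By stability the true weights satisfy, in probability,
\begin{equation}
C^k\cdot T/N\to\rho_k,\qquad |C^k|^2/N\to\rho_k .
\label{overlap}
\end{equation}
The error is the angle between $C^k$ and $T$ divided by $\pi$, so it tends to
$\epsilon(\rho_k)$.

\medskip\no{\it Ising patterns.} We use the non-Gaussian master theorem of Golikov
and Yang (2022). Take finitely many independent $n\times n$ matrices and standard
Gaussian vectors. Generate finitely many new vectors by multiplying with the
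matrices or their transposes, and by applying coordinatewise smooth functions all
of whose derivatives are polynomially bounded. Then the coordinate average of each
vector converges almost surely to a constant. The constant is the same for
independent matrix entries $\cN(0,1/n)$ and $\pm n^{-1/2}$.

Choose a fraction $n_1/n_2$ slightly below $\beta$ and put
$n=\lfloor N/n_2\rfloor$. Keep only $n_1n$ periods and $n_2n$ inputs, normalize the
traces by $\sqrt{n_2n}$, and replace $\sign z$ in $Y$ by $\tanh(z/\eta)$. Leave the
parameters (\ref{se}) unchanged. For each $l$ the matrix of traces splits into
$n\times n$ blocks, so the modified iteration has the required form.

These changes produce small errors in (\ref{rule}), in both ensembles.
\begin{itemize}
\item[-] Since $g_k$ is bounded, the discarded periods contribute norm at most
$K\sqrt{(\beta-n_1/n_2)N}$ to the third line.
\item[-] The fewer than $n_2$ discarded columns are independent of the modified
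iterates. They and the change of normalization contribute $o_P(\sqrt N)$.
\item[-] By the central limit theorem for $z_{ql}$, the smoothing changes $Y$ by at
most $K\sqrt{\eta N}$ in norm, with probability tending to one.
\end{itemize}
Let $\eta\to0$ and $n_1/n_2\to\beta$. Stability then transfers (\ref{overlap}) to
Ising patterns. The modified weights have a bounded empirical fourth moment, so
stability also gives $\max_i|C^k_i|=o_P(\sqrt N)$. The two-dimensional central
limit theorem therefore applies to a test pattern, and $e(Q)\to\epsilon(\rho_k)$.

\medskip\no{\it Proof of (i).} We have $S/V\le K/(1-\rho)$. So the map
$\rho_k\mapsto\rho_{k+1}$ is jointly continuous in $\rho_k<1$ and $\kappa\ge0$, and it
suffices to study $\kappa=0$. There it reads
\[
\frac{\rho_{k+1}}{1-\rho_{k+1}}=\beta J(\rho_k),\qquad J(\rho)=\E\frac SV .
\]
Suppose that
\begin{equation}
\beta J(\rho)>\frac{\rho}{1-\rho}
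\label{progress}
\end{equation}
on an interval $[0,\rho']$. Then each step inside this interval increases $\rho_k$
by at least a fixed amount, so some $\rho_k$ exceeds $\rho'$. Hence
$e_L(\beta)\le\epsilon(\rho')$.

For $u\sim\cN(0,\sigma^2)$ one has
$\E[1-(2\Phi(u)-1)^2]=\frac2\pi\arccos\frac{\sigma^2}{1+\sigma^2}$. In our case
$u=h_l/\sqrt{1-\rho}$ has variance $\rho/(1-\rho)$. Weighting with
$m'^2=4\varphi(u)^2/(1-\rho)$ changes this variance to $\rho/(1+\rho)$. With
$\psi(\rho)=\arccos\frac{\rho}{1+2\rho}$ we get
\[
\E(1-m^2)=\frac{2\theta}\pi,\qquad \E\,m'^2=\frac2{\pi\sin\theta},\qquad
\E\,m'^2(1-m^2)=\frac{2\psi}\pi\,\E\,m'^2 .
\]
The Cauchy--Schwarz inequality now gives
\[
J\ge\frac{(\E S)^2}{\E\,SV}=\frac{L}{\sin\theta\,[(L-1)\theta+\psi]} .
\]
So (\ref{progress}) holds whenever $\alpha$ exceeds
$(L-1)B(\theta)+\rho\psi\cot(\theta/2)$, which is the right hand side of
(\ref{curve}). The function $\sqrt\rho\,\psi(\rho)$ is increasing, because
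\[
\rho|\psi'|\le\frac3{\sqrt8}\,\frac{\rho}{(1+2\rho)^2}<\frac17<\frac\psi2 .
\]
The right hand side of (\ref{curve}) therefore decreases strictly from $\infty$ to
$0$ as $\theta$ goes from $0$ to $\pi/2$. Thus (\ref{progress}) holds for all
$\theta>\theta_L$, which proves (i).

\medskip\no{\it Proof of (ii).} Put $\chi=\pi\epsilon(\rho)$, so that
$\rho=\cos^2\chi$. Then $\rho\psi\le\psi(1)\cos\chi$ and
$\cot(\theta/2)=\sqrt{1+\rho}/\sin\chi\le\sqrt2/\sin\chi$. At $\theta=\theta_L$,
\[
\alpha\le2(L-1)+\sqrt2\,\psi(1)\cot\chi\le2(L-1)+\frac{c_1}{\epsilon(\rho)} .
\]

\no{\it Proof of (iii).} Since $\theta\le2\chi$, the last inequality gives
$L\theta_L\le2\pi c_1/(\beta-2)$ for $\beta>2$. In the $l$-th term of $S/V$, apply
Jensen's inequality to the other $L-1$ summands of $V$. This yields
\[
\frac{1-\rho}{\rho}\,\beta J\ \ge\ \frac{\alpha\sin\chi}{\sqrt{2\pi}}
\int\frac{\varphi(u)^2\exp\{-u^2(1-\rho)/(2\rho)\}}
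{\Phi(u)\Phi(-u)+(L-1)\theta/(2\pi)}\,du .
\]
As $\beta\to\infty$ the integral tends to $I_0$, uniformly in $L$ and in
$\theta\le\theta_L$. So (\ref{progress}) continues to hold in this range as long as
$\alpha\sin\chi>\pi c_0+o(1)$. This completes the proof of Theorem 1. \qed

\section{The best possible pupil for long training periods}

We now drop all restrictions on the pupil. Its answers may be any randomized
function of its past experience and of all $L$ patterns of the current period. Its
final classifier need not be a perceptron. Let $e^*_{N,L}(\beta)$ be the infimum of
$\E\,e(Q)$ over all such pupils.

\begin{theorem}
For $0<\beta<2$ define $e_\infty(\beta)$ by
\begin{equation}
\beta=\theta\cos\theta\cot\frac\theta2,\qquad
e_\infty=\frac1\pi\arccos\sqrt{\cos\theta},
\label{limit}
\end{equation}
with $0<\theta<\pi/2$, and put $e_\infty(\beta)=0$ for $\beta\ge2$. Then
\[
\lim_{L\to\infty}\liminf_{N\to\infty}e^*_{N,L}(\beta)
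=\lim_{L\to\infty}\limsup_{N\to\infty}e^*_{N,L}(\beta)
=\lim_{L\to\infty}e_L(\beta)=e_\infty(\beta).
\]
\end{theorem}

\no Together with Theorem 1 this has the following consequences.
\begin{itemize}
\item[-] The transition at $\beta=2$ is continuous. From
$B(\theta)=2-\frac76\theta^2+O(\theta^4)$ we get
$e_\infty\sim\pi^{-1}\sqrt{3(2-\beta)/7}$ as $\beta\uparrow2$.
\item[-] At $\beta=2$ the error is $O(L^{-1/3})$, since (\ref{curve}) and
$B\le2\cos\theta$ give $\theta_L(1-\cos\theta_L)\le\pi/(2L)$. For $\beta>2$ it is
$O(1/L)$.
\item[-] The factor $2$ in the delay in (\ref{delay}) cannot be lowered by any
pupil, whatever constant is put in the numerator.
\end{itemize}

Dividing (\ref{curve}) by $L$ shows that $\epsilon(\cos\theta_L)\to e_\infty(\beta)$.
It remains to prove the lower bound for $\beta<2$. The reason for it is that the
unknown labels of a new period are nearly independent, so the variance of the
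number of errors does not depend on the answers. For large $L$ this variance fixes
the information gained, which leads to a differential equation for the free
energy. We do not know in advance that the free energy of an adaptive pupil is
self-averaging. We therefore bound it from above for each realization, and from
below in the mean.

Fix a pupil for each $N$. Introduce an auxiliary observation
$Z_\lambda=\lambda T+W_\lambda$, where $W$ is an independent Brownian motion in
$\R^N$. The pupil does not see it. Let $\cF_{n,\lambda}$ be generated by the pupil's
random seed, the first $n$ periods, and $Z$ up to time $\lambda$. The answers are
functions of observed data. Hence the posterior of $T$ given $\cF_{n,\lambda}$ is
proportional to the integrand of
\[
\cZ(n,\lambda)=\int{\bf 1}\{\tau\text{ reproduces }e_1,\dots,e_n\}\,
\exp\big(\tau\cdot Z_\lambda-\tfrac\lambda2|\tau|^2\big)\,\cN(0,I_N)(d\tau).
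\]
Denote its mean by $\mu$ and its covariance by $\Gamma$. Write
$\langle\cdot\rangle$ for the average over independent samples
$\tau^0,\tau^1,\dots$ from it. Unconditionally, each sample has the law of $T$. Define
\[
F(n,\lambda)=\frac{\log\cZ(n,\lambda)+nH_L}{N},\qquad
H_L=\frac12\log\frac{\pi{\rm e}L}2,
\]
\[
\rho(n,\lambda)=\min\{1,|\mu|^2/N\},\qquad
\gamma(n,\lambda)=\big(\E\tr\Gamma^2/N^2\big)^{1/4}.
\]
The truncation in $\rho$ costs at most $\E\,\big||T|^2/N-1\big|=o(1)$ in the mean.
We call a family $\zeta(n,\lambda)$ {\it negligible} if
$\max_n\int_0^\Lambda\E|\zeta(n,\lambda)|\,d\lambda\to0$ for every $\Lambda$.

\begin{lemma}
Let $n\le n'$ and $\lambda\le\lambda'$.
\begin{itemize}
\item[(a)] $F(n,\lambda')-F(n,\lambda)$ equals
$\frac1{2N}\int_\lambda^{\lambda'}|\mu|^2$ plus a centered term of variance at
most $(\lambda'-\lambda)/N$.
\item[(b)] $\int_0^\infty\gamma(n,\lambda)^4d\lambda\le1/N$. In particular $\gamma$
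is negligible.
\item[(c)] $\E\langle|\tau^1\cdot\tau^2/N-\rho|\rangle\le K\gamma+o(1)$, uniformly in
$(n,\lambda)$.
\item[(d)] $\E\big(\rho(n,\lambda)-\rho(n',\lambda')\big)_+\le K\gamma(n,\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $n$, the innovation $d\tilde W=dZ-\mu\,d\lambda$ is a Brownian motion for
$\cF_{n,\lambda}$. It\^o's formula gives
\[
d\log\cZ=\tfrac12|\mu|^2d\lambda+\mu\cdot d\tilde W,\qquad d\mu=\Gamma\,d\tilde W .
\]
Since $\E|\mu|^2\le N$, the first equation gives (a) and the second gives (b).
From $\E|T|^4\le3N^2$ we have $\gamma^4\le3$ and, by Cauchy--Schwarz,
$\E\,\mu\cdot\Gamma\mu\le\sqrt3N^2\gamma^2$. Now (c) follows from
\[
\langle(\tau^1\cdot\tau^2-|\mu|^2)^2\rangle=\tr\Gamma^2+2\mu\cdot\Gamma\mu .
\]
For (d), let $\mu'$ be the posterior mean at $(n',\lambda')$. Then
$|\mu|^2-|\mu'|^2\le-2\mu\cdot(\mu'-\mu)$, and Jensen's inequality gives
$\E(\mu\cdot(\mu'-\mu))^2\le\E\,\mu\cdot\Gamma\mu$.
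\end{proof}

The ratio $\cZ(n+1,\lambda)/\cZ(n,\lambda)$ is the posterior probability of the
observed value of $e_{n+1}$, given the new patterns and answers. Let $H(n,\lambda)$
be the entropy of this predictive law, averaged over the new patterns. Then
\begin{equation}
N\,[F(n+1,\lambda)-F(n,\lambda)]=H_L-H(n,\lambda)+D_{n+1},
\label{incr}
\end{equation}
where the $D_n$ are martingale differences for $\cF_{n,\lambda}$. Their variance is
at most $L+1$, because $e_{n+1}$ takes $L+1$ values and $p\log^2p\le1$ on $[0,1]$.
For $\delta>0$ put
\[
\Psi(\rho)=\frac12\log\frac{\pi}{2\theta},\qquad
\Psi_-(\rho)=\frac12\log\frac{\pi}{2\theta+\pi/(3L)},
\]
\[
\Psi_+(\rho)=\min\{H_L,\ (1+\delta)\Psi(\rho)+\delta\}.
\]
Both $\Psi_\pm$ are continuous and nondecreasing on $[0,1]$. The function $\Psi_-$
is convex, since $\arccos$ is concave there.

\begin{lemma}
For $L\ge L_0(\delta)$ there is a negligible $\zeta\ge0$ such that
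\[
\Psi_-(\rho)-\zeta\le H_L-H\le\Psi_+(\rho)+\zeta .
\]
\end{lemma}

\begin{proof}
Let $\Omega_{ab}=\E_\xi\sign(\tau^a\cdot\xi)\sign(\tau^b\cdot\xi)$. Each sample
satisfies $|\tau|^2/N\to1$ and $\max_i|\tau_i|/\sqrt N\to0$ in probability,
uniformly in $(n,\lambda)$. The central limit theorem and Lemma 1(b),(c) therefore
show that
\[
\zeta_1=\langle|\Omega_{12}-(1-2\theta/\pi)|\rangle
\]
is negligible. Let $t_l=\sign(\tau\cdot\xi^{(n+1,l)})$. For any set of $i$ indices $l$,
\[
\E_\xi\Big(\Big\langle\prod_lt_l\Big\rangle-\prod_l\langle t_l\rangle\Big)^2
=\langle\Omega_{12}^i\rangle-2\Big\langle\prod_{a=1}^i\Omega_{0a}\Big\rangle
+\langle\Omega_{12}\rangle^i\le4i\zeta_1 .
\]
These moments determine the law of $(t_1,\dots,t_L)$ linearly, and $L$ is fixed. So
its mean total variation distance from the product of its marginals is
negligible. The entropy of $\sum_ls_lt_l$ is a uniformly continuous function of this
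law, for all $2^L$ choices of $s$ simultaneously. Up to a negligible error we may
thus compute $H$ with independent labels. Call the result $H'$.

The number of errors is then a sum of independent Bernoulli variables. Whatever
the answers, its variance is $\sigma^2=\frac14\sum_l(1-\langle t_l\rangle^2)$.
Given $\cF_{n,\lambda}$, this is a sum of i.i.d.\ terms in $[0,1/4]$ with total mean
\[
\bar\sigma^2=\frac{L\theta'}{2\pi},\qquad
\theta'=\frac\pi2\big(1-\langle\Omega_{12}\rangle\big)\in[0,\pi/2].
\]
Here $\theta'-\theta$ is negligible.

An integer variable has entropy at most $\frac12\log(2\pi{\rm e}(\sigma^2+1/12))$, as
one sees by adding an independent uniform variable on $[0,1]$. By Jensen's
inequality, $H_L-H'\ge\Psi_-(\cos\theta')$.

For the other direction we use the local limit theorem for sums of independent
Bernoulli variables (Platonov's bound, see Pitman 1997). If $p_j$ is the law of
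such a sum and $\bar\jmath$ its mean, then
\[
\max_j\big|\sigma p_j-\varphi((j-\bar\jmath)/\sigma)\big|\le K/\sigma
\]
with a universal $K$. The entropy equals
$\log\sigma+\sigma^{-1}\sum_j[-\sigma p_j\log(\sigma p_j)]$. For large $\sigma$ all
terms of the sum are nonnegative. On any bounded range of $(j-\bar\jmath)/\sigma$
they approximate a Riemann sum for $-\int\varphi\log\varphi$. The entropy is
therefore at least $\frac12\log(2\pi{\rm e}\sigma^2)-o(1)$, uniformly as
$\sigma\to\infty$. By Chebyshev's inequality, $\sigma^2\ge(1-\eta)\bar\sigma^2$ except
with probability $1/(4\eta^2\bar\sigma^2)$. Hence there is a $K_\delta$, independent
of $L$, such that
\[
H_L-H'\le\Psi(\cos\theta')+\delta\qquad\text{if }L\theta'\ge K_\delta .
\]
We always have $H_L-H'\le H_L$. If $L\theta'<K_\delta$ and $L$ is large, then
$H_L\le(1+\delta)\Psi(\cos\theta')$. In both cases $H_L-H'\le\Psi_+(\cos\theta')$.
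Uniform continuity of $\Psi_\pm$ lets us replace $\cos\theta'$ by $\rho$.
\end{proof}

We shall compare $F(bN,\lambda)$, for $0\le b<2$ and $\lambda\ge0$, with
\begin{equation}
G(b,\lambda)=\max_{0\le\rho<1}\Big\{b\Psi(\rho)
+\tfrac12\big[(1+\lambda)\rho+\log(1-\rho)\big]\Big\}.
\label{hopf}
\end{equation}
The $\rho$-derivative of the expression in braces is
$[\,b+\lambda\theta\sin\theta-B(\theta)]/(2\theta\sin\theta)$. Its numerator
decreases strictly in $\rho$, from a nonnegative value to $b-2<0$. This is where the
threshold enters. The maximizer $r(b,\lambda)$ is therefore unique, continuous and
nondecreasing in $\lambda$, and $G$ is continuously differentiable with
\[
\partial_bG=\Psi(r),\qquad \partial_\lambda G=r/2 .
\]
Moreover $\epsilon(r(\beta,0))=e_\infty(\beta)$. A Gaussian integral gives
\[
F(0,\lambda)=\frac{|Z_\lambda|^2}{2N(1+\lambda)}-\frac12\log(1+\lambda),
\]
which has mean $\frac12[\lambda-\log(1+\lambda)]=G(0,\lambda)$ and variance $O(1/N)$.

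\begin{lemma}
Let $(1+\delta)\beta<2$ and $U(b,\lambda)=G((1+\delta)b,\lambda)+\delta b$. For all
sufficiently large $L$ and each $\lambda\in[0,1]$,
\begin{align}
\E\big(F(Q,\lambda)-U(\beta,\lambda)\big)_+&\to0, \label{up}\\
\liminf_{N\to\infty}\E F(Q,0)&\ge G(\beta,0)-\delta. \label{low}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{up}), note that $\partial_bU\ge\Psi_+(2\partial_\lambda U)$. Choose
$\Lambda\ge1$ with $\Psi(\Lambda/(1+\Lambda))\ge H_L$. For $\lambda\ge\Lambda$, the
choice $\rho=\lambda/(1+\lambda)$ in (\ref{hopf}) gives the first of the inequalities
\begin{equation}
U(b,\lambda)\ge G(0,\lambda)+bH_L,\qquad F(n,\lambda)\le F(0,\lambda)+nH_L/N .
\label{edge}
\end{equation}
The second holds for all $\lambda$, because $\cZ$ decreases with $n$.

Take a mesh $\Delta=\beta/i_0$ with $i_0$ an integer, and put
$j_0=\lceil\Lambda/\Delta\rceil$. For $0\le i\le i_0$ and $0\le j\le j_0$ let
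$n_i=\lfloor i\Delta N\rfloor$ and $\lambda_j=u+j\Delta$. Since $\gamma$ and $\zeta$
are negligible, averaging over $u$ yields deterministic shifts
$u=u_N\in[0,\Delta]$ with
\[
\sum_j\Big[\sum_i\gamma(n_i,\lambda_j)
+\frac1N\sum_{n<Q}\big(\gamma(n,\lambda_j)+\E\zeta(n,\lambda_j)\big)\Big]\to0 .
\]
Write $F_{ij},\rho_{ij}$ for the values at $(n_i,\lambda_j)$, and
$U_{ij}=U(i\Delta,\lambda_j)$. Then
\begin{align}
F_{i,j+1}-F_{ij}&\ge\Delta\,\rho_{ij}/2-o_P(1), \label{A}\\
F_{ij}-F_{i-1,j}&\le\Delta\,\Psi_+(\rho_{ij})+o_P(1). \label{B}
\end{align}
Indeed, (\ref{A}) follows from Lemma 1(a),(d). For (\ref{B}), sum (\ref{incr}) over
$n_{i-1}\le n<n_i$ and apply Lemma 2. Then use Lemma 1(d), together with the
monotonicity and uniform continuity of $\Psi_+$. The grid is finite, so both
inequalities hold at all its points simultaneously.

Let $M_i=\max_j(F_{ij}-U_{ij})$, so that $M_0=o_P(1)$. Suppose the maximum for some
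$i\ge1$ is attained at $j$. If $j=j_0$, then (\ref{edge}) gives $M_i\le o_P(1)$.
Otherwise $F_{i,j+1}-F_{ij}\le U_{i,j+1}-U_{ij}$, and (\ref{A}) bounds $\rho_{ij}$.
Inserting this bound into (\ref{B}) gives
\begin{align*}
M_i-M_{i-1}&\le\Delta\,\Psi_+\Big(2\,\frac{U_{i,j+1}-U_{ij}}\Delta\Big)
-(U_{ij}-U_{i-1,j})+o_P(1)\\
&\le\Delta\,\omega(\Delta)+o_P(1).
\end{align*}
Here $\omega(\Delta)\to0$ as $\Delta\to0$, because
$\partial_bU\ge\Psi_+(2\partial_\lambda U)$ and the derivatives of $U$ are uniformly
continuous on a rectangle containing all the grids. Consequently
$M_{i_0}\le\beta\omega(\Delta)+o_P(1)$.

By Lemma 1(a), $F(Q,\lambda)$ exceeds its value at the next grid point by at most
$o_P(1)$. Letting $\Delta\to0$ we find $F(Q,\lambda)\le U(\beta,\lambda)+o_P(1)$. The
second inequality in (\ref{edge}) makes the positive part uniformly integrable,
which proves (\ref{up}).

For (\ref{low}), put $r=r(\beta,0)$ and $w=2\Psi_-'(r)$. By convexity,
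$\Psi_-(\rho)\ge\Psi_-(r)+w(\rho-r)/2$. The function
$\bar\rho(n,\lambda)=\E|\mu|^2/N$ lies in $[0,1]$ and is nondecreasing in $\lambda$.
Follow the line $\ell_n=u+w(Q-n)/N$. Lemma 1(a), (\ref{incr}) and Lemma 2 give
\begin{align*}
N\,\E[F(n+1,\ell_{n+1})-F(n,\ell_n)]\ge{}&\Psi_-(r)-\frac{wr}2
-\E\zeta(n,\ell_{n+1})\\
&-\frac w2\big[\bar\rho(n,\ell_n)-\bar\rho(n,\ell_{n+1})\big]-o(1).
\end{align*}
Average over $u\in[0,\eta]$ for a fixed $\eta>0$. The $\zeta$ term tends to zero
uniformly in $n$, and the last bracket has average at most $w/(N\eta)$. Now sum
over $n<Q$. At the two ends of the line we have
\[
\E F(0,\ell_0)=G(0,\ell_0)\ge\tfrac12[(1+\ell_0)r+\log(1-r)],\qquad
\E F(Q,0)\ge\E F(Q,u)-\eta/2 .
\]
The terms containing $w$ cancel. Letting $\eta\to0$ we obtain
\[
\liminf_{N\to\infty}\E F(Q,0)\ge G(\beta,0)-\beta\,[\Psi(r)-\Psi_-(r)] .
\]
The last term is smaller than $\delta$ for large $L$.
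\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\omega_\delta=\max_{\lambda\le1}[U(\beta,\lambda)-G(\beta,\lambda)]$, which tends
to zero with $\delta$. Fix $\eta\in(0,1]$. From (\ref{up}) at $\lambda=\eta$ and at
$\lambda=0$, and from (\ref{low}),
\begin{align*}
\E\big(F(Q,\eta)-G(\beta,\eta)\big)_+&\le\omega_\delta+o(1),\\
\E\big(G(\beta,0)-F(Q,0)\big)_+&\le\omega_\delta+\delta+o(1).
\end{align*}
By Lemma 1(b) there is a $u\le N^{-1/2}$ with $\gamma(Q,u)\le N^{-1/8}$. By Lemma
1(a),(d), we have $F(Q,\eta)-F(Q,0)\ge\eta\rho(Q,u)/2$ up to an error that vanishes in
$L^1$. Also $G(\beta,\eta)-G(\beta,0)\le\eta\,r(\beta,\eta)/2$. Therefore
\begin{equation}
\limsup_{N\to\infty}\E\big(\rho(Q,u)-r(\beta,\eta)\big)_+
\le\frac{2(2\omega_\delta+\delta)}{\eta}.
\label{rho}
\end{equation}

The pupil's classifier is $\cF_{Q,u}$-measurable. Hence
$\E\,e(Q)\ge\E\min\{p,1-p\}$, where $p=\langle{\bf 1}\{\tau\cdot\xi>0\}\rangle$ is
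computed at $(Q,u)$ for a fresh pattern $\xi$. The moment $\E_\xi p^i$ is the
probability that $i$ posterior samples all give a positive field. By Lemma 1(c)
and the central limit theorem, it differs by $o_P(1)$ from the orthant probability
of $i$ standard Gaussians with common correlation $\rho=\rho(Q,u)$. That probability
is the $i$-th moment of
\[
\hat p=\mathbb P\big(\sqrt\rho\,X+\sqrt{1-\rho}\,X'>0\,\big|\,X\big),
\]
where $X,X'$ are independent standard Gaussians. The mean of
$\min\{\hat p,1-\hat p\}$ is the probability that $X$ and
$\sqrt\rho\,X+\sqrt{1-\rho}\,X'$ differ in sign, which is $\epsilon(\rho)$.
Approximating $\min\{p,1-p\}$ uniformly by polynomials, we conclude that
\[
\E\,e(Q)\ge\E\,\epsilon(\rho(Q,u))-o(1).
\]
The function $\epsilon$ is continuous and decreasing, and the required size of $L$
does not depend on the pupils. Apply (\ref{rho}) to a sequence of asymptotically
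optimal pupils. Let $L\to\infty$, then $\delta\to0$, then $\eta\to0$. This gives
\[
\liminf_{L\to\infty}\liminf_{N\to\infty}e^*_{N,L}(\beta)
\ge\epsilon(r(\beta,0))=e_\infty(\beta).\qedhere
\]
\end{proof}

\section{Conclusions}

The slowing down with $L$ seen for the 2-Hebb rule is not forced by the feedback.
A Hebbian rule with replay has the exponent $p=1$ for every $L$, and asymptotically
also the optimal constant of supervised learning. What unspecific reinforcement
does impose is a delay. For long periods this delay is exactly two reinforcements
per synapse, and below it the optimal error is given by (\ref{limit}). In this limit
no adaptive way of acting teaches more than acting at random.

Our rule stores its experience. We have not proved that the tuned 2-Hebb rule
itself has $p=1$, nor determined how close a pupil without such a memory can come to
the threshold. The exact optimum at finite $L$, where the choice of answers may
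matter, also remains open.

\par\bigskip
\no{\bf References}\par\medskip

\no Barbier, J., Krzakala, F., Macris, N., Miolane, L. and Zdeborov\'a, L. (2019):
``Optimal errors and phase transitions in high-dimensional generalized linear
models'', Proc.\ Natl.\ Acad.\ Sci.\ USA 116, 5451\par\medskip

\no Berthier, R., Montanari, A. and Nguyen, P.-M. (2020): ``State evolution for
approximate message passing with non-separable functions'', Information and
Inference 9, 33; numbering as in arXiv:1708.03950\par\medskip

\no Biehl, M., K\"uhn, R. and Stamatescu, I.-O. (2000): ``Learning structured data
from unspecific reinforcement'', cond-mat/0001405\par\medskip

\no Brahmbhatt, A., Saket, R. and Raghuveer, A. (2023): ``PAC learning linear
thresholds from label proportions'', arXiv:2310.10098\par\medskip

\no Busa-Fekete, R. et al.\ (2025): ``Nearly optimal sample complexity for learning
with label proportions'', arXiv:2505.05355\par\medskip

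\no El Alaoui, A. and Montanari, A. (2022): ``An information-theoretic view of
stochastic localization'', IEEE Trans.\ Inform.\ Theory 68, 7423\par\medskip

\no Eldan, R. (2020): ``Taming correlations through entropy-efficient measure
decompositions with applications to mean-field approximation'', Probab.\ Theory
Relat.\ Fields 176, 737\par\medskip

\no Golikov, E. and Yang, G. (2022): ``Non-Gaussian tensor programs'', Advances in
Neural Information Processing Systems 35\par\medskip

\no Kinouchi, O. and Caticha, N. (1992): ``Optimal generalization in perceptrons'',
J.\ Phys.\ A 25, 6243\par\medskip

\no K\"uhn, R. and Stamatescu, I.-O. (1999): ``A two step algorithm for learning from
unspecific reinforcement'', J.\ Phys.\ A 32, 5749; cond-mat/9902354\par\medskip

\no K\"uhn, R. and Stamatescu, I.-O. (2007): ``Learning with incomplete information
and the mathematical structure behind it'', Biol.\ Cybern.\ 97, 99;
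q-bio/0608023\par\medskip

\no Mourrat, J.-C. (2021): ``Hamilton--Jacobi equations for mean-field disordered
systems'', Annales Henri Lebesgue 4, 453\par\medskip

\no Opper, M. and Haussler, D. (1991): ``Generalization performance of Bayes optimal
classification algorithm for learning a perceptron'', Phys.\ Rev.\ Lett.\ 66,
2677\par\medskip

\no Opper, M. and Winther, O. (1996): ``Mean field approach to Bayes learning in
feed-forward neural networks'', Phys.\ Rev.\ Lett.\ 76, 1964\par\medskip

\no Pitman, J. (1997): ``Probabilistic bounds on the coefficients of polynomials with
only real zeros'', J.\ Combin.\ Theory A 77, 279\par\medskip

\no Rangan, S. (2011): ``Generalized approximate message passing for estimation with
random linear mixing'', Proc.\ IEEE Int.\ Symp.\ Inform.\ Theory, 2168\par\medskip

\no Stamatescu, I.-O. (1998): ``Statistical features in learning'',
cond-mat/9809135\par\medskip

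\no Troiani, E., Cui, H., Dandi, Y., Krzakala, F. and Zdeborov\'a, L. (2025):
``Fundamental limits of learning in sequence multi-index models and deep attention
networks: high-dimensional asymptotics and sharp thresholds'', arXiv:2502.00901

\end{document}
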